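# Provably convergent Reverse Monte Carlo modeling in confined systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that one powder diffraction pattern determines the complete equilibrium structure of a monoatomic fluid adsorbed in a known rigid crystal, and we give a Reverse Monte Carlo (RMC) scheme that converges to this structure. Both the adsorbate pair potential and the confining field are unknown, and the field need not be a sum of pair terms. The result holds for generic frameworks in the 35 centrosymmetric triclinic, monoclinic and orthorhombic space groups, which include those of Silicalite-I. It requires smooth finite-range interactions with excluded cores and a single adsorbed phase, but no smallness of the loading or of the coupling. Correlation functions of every order are recovered. If boundary effects decay exponentially, the error is $O(q_{\max}^{-1/2+\varepsilon})$, with box size and data precision polynomial in $q_{\max}$. The other centrosymmetric groups, including that of Faujasite, are covered when single-crystal Bragg intensities are also supplied.

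## I. Introduction

Diffraction is one of the few direct probes of a fluid inside a microporous solid. When the adsorbate is disordered, the pattern contains both Bragg and diffuse scattering, and RMC modeling [1] can fit the two together [2,3]. Sánchez-Gil, Noya and Lomba [4] adapted this technique to tight confinement. Their N-RMC method adds insertions and deletions to the usual moves and restrains the number of atoms to the measured loading. For simulated argon in two zeolites it reproduced the pair distributions and also the bond-angle distribution, which had not been fitted. The same group later studied toluene in MEL zeolite [5].

Whether agreement beyond the fitted quantities can be relied upon has remained unsettled. The usual justification of RMC [6] is Henderson's theorem that the pair distribution of a uniform fluid determines its pair potential [7]. There are now versions for infinite systems [8], for the grand canonical ensemble [9] and for distributions of many-body atomic environments [10]. It is also known that quadratic restraints on many replicas produce the maximum-entropy ensemble [11,12]. All these results take as input the averages conjugate to the unknown interactions. For a confined fluid these are the three-dimensional density profile and the adsorbate–adsorbate distance distribution, and a powder experiment measures neither. It gives a single curve, in which adsorbate–adsorbate and adsorbate–framework terms are added together and the phases are lost. Reference [4] recognized that uniqueness is in question under confinement. It argued, without proof, that knowledge of the framework should restore it.

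Here we supply such a proof, for a suitably modified N-RMC. The main step is a solution of the phase problem. The adsorbate cannot approach the framework nuclei, so the cross term in the Patterson function vanishes near the origin. We show that this forces any model fitting the intensities to be as smooth as the true density. Only finitely many reflections can then differ in sign from those of the empty framework, and the excluded volume fixes these.

Taking signs from a known partial structure is the classical heavy-atom method. Using regions of known density to correct phases is the idea behind solvent flattening [13] and holographic reconstruction [14]. Mathematical uniqueness results for the crystallographic phase problem have concentrated on sparse signals [15], whereas our unknown is a continuous density. The entropy estimates below adapt standard arguments from the Gibbs variational principle [16]. To our knowledge, the uniqueness theorem for the confined fluid and the error bound for the RMC ensemble are new.

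Section II defines the scheme and the assumptions. Section III states and proves the results, and Section IV discusses their scope.

## II. Method

### A. Formulation of the fit under confinement

As in Ref. [4], the framework is frozen. Its nuclei $z$ have real scattering lengths $b_z$. Its space group $\Gamma$ has translation lattice $L$ and contains the inversion $x\mapsto-x$. We write $P=\Gamma/L$. The adsorbate has real scattering length $b\ne0$.

For a reciprocal lattice vector $G$ and a periodic measure $m$, set

$$
\hat m(G)=\int_{\rm cell}e^{-iG\cdot x}\,m(dx),\qquad
F(G)=\sum_{z\in\rm cell}b_ze^{-iG\cdot z},\qquad
c_G(x)=\frac1{|P|}\sum_{\gamma\in P}e^{-iG\cdot\gamma x}. \tag{2.1}
$$

Both $F$ and $c_G$ are real. If $m$ is $\Gamma$-invariant, then $\hat m(G)=\int c_G\,dm$ is real too. We call $G$ *extinct* if $c_G\equiv0$.

Fix core distances $a,d>0$ and an upper bound $R>d$ on the range of the adsorbate pair potential. The pore space $\Omega$ consists of the points at distance at least $a$ from every framework nucleus. A configuration $\omega=\{x_i\}$ is *admissible* if it lies in $\Omega$ and its atoms are at least $d$ apart.

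The simulation box is periodic and contains $N_c=M^3$ cells. The loading per cell is $n_\omega=N/N_c$, which is at most a packing bound $n_0$. Let $m_\omega$ be the measure obtained by folding the atoms into one cell, dividing by $N_c$, and averaging over $P$. The model Bragg amplitudes are

$$
A_\omega(G)=F(G)+b\,\hat m_\omega(G)=F(G)+\frac b{N_c}\sum_i c_G(x_i). \tag{2.2}
$$

Only this average is symmetrized. The configuration itself has no imposed symmetry.

For a function $g$ supported in $[0,R]$, define

$$
D_\omega[g]=\frac1{N_c}\Big[b^2\sum_{i,k}g(|x_i-x_k|)+2b\sum_{i,z}b_z\,g(|x_i-z|)\Big], \tag{2.3}
$$

with the terms $i=k$ included. We use the functions

$$
s_j(r)=\frac{\sin q_jr}{q_jr}\,\mathbf 1_{r\le R},\qquad q_j=\frac{j\pi}R,\quad j\ge1 .
$$

Thus $D_\omega[s_j]$ is Debye's formula for the difference structure factor of Ref. [4], truncated at distance $R$. Equivalently, it is that structure factor smoothed at a fixed resolution.

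Write $K=q_{\max}$ and mark measured values with a star. The quantity to be fitted is $\chi^2=N_c\Delta^2/\sigma^2$, where

$$
\Delta^2=(n_\omega-n^*)^2+\sum_{0<|G|\le K}\big(|A_\omega(G)|-|A(G)|^*\big)^2+\sum_{q_j\le K}\big(D_\omega[s_j]-D_j^*\big)^2. \tag{2.4}
$$

Fitting Bragg intensities alongside the total scattering follows Ref. [3].

The moves are those of Ref. [4]: symmetric displacements, uniform insertions into the pore volume $\mathcal V_p$ of the box, and deletions of a uniformly chosen atom. Insertions and deletions are proposed equally often. A move to an admissible configuration is accepted with probability

$$
\min\{1,\;\lambda\, e^{-(\chi^2_{\rm new}-\chi^2_{\rm old})/2}\},
$$

where $\lambda=1$, $\mathcal V_p/(N+1)$ and $N/\mathcal V_p$ for the three moves. Detailed balance holds for

$$
\nu(d\omega)=Z_\nu^{-1}\,\mathbf 1_{\rm adm}(\omega)\,e^{-\chi^2(\omega)/2}\,\pi(d\omega), \tag{2.5}
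$$

where $\pi$ is the ideal gas of unit activity.

From any state the chain can reach the empty box, and wait there, in a fixed number of steps with probability bounded below. By Doeblin's criterion it therefore converges to $\nu$, whatever the connectivity of the pores. No interaction potential enters the algorithm.

### B. Model assumptions

The data come from a grand canonical system with energy

$$
H=\sum_iV(x_i)+\sum_{i<k}u(|x_i-x_k|)
$$

in units of $k_BT$, with the chemical potential absorbed in $V$. We make three assumptions.

**(A1) Interactions.** The factor $w_1=e^{-V}$ is $C^\infty$, $\Gamma$-invariant and zero outside $\Omega$. The factor $w_2=e^{-u}$ is $C^\infty$, zero for $r\le d$ and one for $r\ge R$.

Lennard-Jones interactions, smoothly cut off at short and long distances, are an example.

A *local observable* $\phi$ is a bounded measurable function of the atoms in a bounded region, and $\|\phi\|$ is its supremum over admissible configurations. Examples are the count per cell in one bin of a bond-angle histogram, or in one bin of any $n$-body distribution. Let $\Lambda_\ell$ be the block of $(2\ell+1)^3$ cells around the origin, with $\ell\geq1$. Let $\gamma_\ell(\cdot|\omega)$ be the grand canonical distribution in this block, given an admissible configuration $\omega$ outside it.

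**(A2) Single phase.** There is an infinite-volume Gibbs state $\mu$ such that, for every local observable,

$$
\alpha_\phi(\ell):=\sup_\omega|\gamma_\ell(\phi|\omega)-\mu(\phi)|\longrightarrow0\qquad(\ell\to\infty). \tag{2.6}
$$

The Gibbs state is then unique, and hence $\Gamma$-invariant. We say that boundary effects *decay exponentially* if $\alpha_\phi(\ell)\le C\|\phi\|e^{-c\ell}$, with constants depending on $\phi$ only through its support.

The density of $\mu$ obeys the insertion identity

$$
\rho(x)=w_1(x)\,\mu\Big(\prod_iw_2(|x-x_i|)\Big).
$$

Because of the cores, only a bounded number of these factors differ from one. We may therefore differentiate under the average, and $\rho$ is $C^\infty$.

**(A3) Framework.** There are $c>0$ and an integer $\theta\ge3$ such that $|F(G)|\ge c|G|^{-\theta}$ for all but finitely many non-extinct $G$.

**Lemma 1.** *Suppose the framework has an orbit of nuclei in general position, with scattering length $b_0\neq0$. Keep all other nuclei fixed. Then (A3) holds, with $\theta=3|P|+1$, for almost every position $x$ of this orbit.*

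*Proof.* We have $F(G)=F_0(G)+b_0|P|c_G(x)$, where $F_0$ does not depend on $x$. This is a trigonometric polynomial in $x$ with at most $|P|+1$ terms. Up to a phase, each coefficient of $|P|c_G$ is the sum of a character over the stabilizer of $G$ in $P$. It is therefore zero or of modulus at least one. For non-extinct $G\ne0$, some coefficient of $F(G)$ thus has modulus at least $|b_0|$.

Choose $v\in L$ whose scalar products with the frequencies are distinct, and restrict $F(G)$ to the closed line $x+tv$, $0\le t\le1$. Nazarov's inequality [17] states that a trigonometric polynomial $f(t)=\sum_{j=1}^s f_je^{2\pi i n_jt}$ with distinct integers $n_j$ satisfies

$$
\sum_j|f_j|\le(C/|E|)^{s-1}\sup_E|f|
$$

for every set $E\subset[0,1]$ of positive measure, with an absolute constant $C$. Hence $|F(G)|<y$ on a fraction at most $C(y/|b_0|)^{1/|P|}$ of the line. Averaging over $x$ gives the same bound for the fraction of the cell.

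With $y=|G|^{-\theta}$, these fractions are summable over $G$, because $\theta/|P|>3$. The Borel–Cantelli lemma completes the proof. ∎

The exact data are

$$
n=\hat\rho(0),\qquad |A(G)|=|F(G)+b\hat\rho(G)|,\qquad D_j=D[s_j],
$$

where $D[g]$ is the mean per cell of (2.3) in the state $\mu$. We assume that each measured value is within $\eta$ of the exact one. We write $\Delta_0$ for the misfit (2.4) computed with exact data.

The $D_j$ are linear functionals of the difference powder pattern, with the forward scattering fixed by $n$. The Bragg peaks are the point masses of the full pattern, under the usual condition that the truncated pair correlation is integrable. The peak at wave number $q$ gives $\sum_{|G|=q}A(G)^2$. It therefore gives $|A(G)|$ whenever reflections of equal length are related by symmetry.

This is the generic situation in the three crystal systems of lowest symmetry. There $|G|^2$ is a linear combination of the following monomials in the Miller indices:

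| System | Monomials | Laue group |
|---|---|---|
| orthorhombic | $h^2,k^2,l^2$ | $mmm$ |
| monoclinic | $h^2,k^2,l^2,hl$ | $2/m$ |
| triclinic | $h^2,k^2,l^2,hk,hl,kl$ | $\bar1$ |

For almost every cell the coefficients are rationally independent. Equal lengths then force equal monomials, which means that the two reflections are related by the Laue group.

Hence one powder pattern supplies all the amplitudes for a generic framework in space groups 2, 10–15 and 47–74. These include $Pnma$ and $P2_1/n$, the groups of Silicalite-I. In the other centrosymmetric groups, everything below holds provided the $|A(G)|$ are measured separately, for instance on a single crystal.

## III. Results

Fix $0<\varepsilon<1/2$ and put

$$
p=2\theta+5,\qquad Q=K^{1-\varepsilon},\qquad\delta=K^{-1+2\varepsilon}.
$$

Constants may depend on the framework, on the adsorbate model, on $\varepsilon$ and on an indicated order $s$. Unless stated otherwise, they do not depend on $K,M,\sigma,\eta,\ell$ or $\phi$.

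Let $\mu_M$ be the true grand canonical ensemble in the periodic box. Then $\tau^2=\mu_M(\Delta_0^2)$ measures the ordinary finite-size fluctuations of the fitted quantities.

**Theorem.** *Assume (A1)–(A3). Let $K$ be sufficiently large and $0<\sigma\le K^{-p-1}$. For every local observable $\phi$ supported in $\Lambda_\ell$ and every $M\ge C\ell$,*

$$
|\nu(\phi)-\mu(\phi)|\le\alpha_\phi(\ell)+C\|\phi\|\sqrt{\ell^3\kappa},
\qquad
\kappa=K^{-1+2\varepsilon}+\frac{K^3\eta^2+\tau^2}{\sigma^2}. \tag{3.1}
$$

*Moreover, $\tau\to0$ as $M\to\infty$ at fixed $K$. For exact data and $\sigma=K^{-p-1}$, it follows that*

$$
\lim_{K\to\infty}\limsup_{M\to\infty}|\nu(\phi)-\mu(\phi)|=0. \tag{3.2}
$$

*If boundary effects decay exponentially, and $\sigma=K^{-p-1}$, $\eta\le K^{-p-3}$ and $N_c\ge K^{2p+7}$, then*

$$
|\nu(\phi)-\mu(\phi)|\le C_\phi\,K^{-1/2+\varepsilon}(\ln K)^{3/2}. \tag{3.3}
$$

**Corollary.** *Consider two adsorbate models satisfying (A1) and (A2), with the same $b,a,d,R$, in a framework satisfying (A3). If they have the same exact data, they have the same Gibbs state and the same field $V$. Their pair potentials agree at every distance between two points where $V$ is finite.*

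We first recover the density profile, then the energy, and finally the correlations. The competing density in the first step is an arbitrary measure in the pores. This generality is needed because $m_\omega$ is a sum of point masses.

**Lemma 2.** *Fix $s>0$ and let $K$ be sufficiently large. Let $m\geq0$ be a $\Gamma$-invariant measure on $\Omega$, of mass at most $n_0$ per cell. Suppose that*

$$
t:=\max_{0<|G|\le K}\Big|\,|F(G)+b\hat m(G)|-|A(G)|\,\Big|\le K^{-p}.
$$

*Then*

$$
\max_{|G|\le Q}|\hat m(G)-\hat\rho(G)|\le C_s\,(t+K^{-s}). \tag{3.4}
$$

*Proof.* Let $\psi\ge0$ be a smooth even function of unit integral, supported in the unit ball. Its Fourier transform decays faster than any power and satisfies $|\hat\psi|\le1$. It also satisfies $\hat\psi(\xi)\ge\cos1>1/2$ for $|\xi|\le1$. For an integer $k\ge0$, put

$$
W_k(G)=|G|^{2k}\hat\psi(G/Q)^2 .
$$

This is the transform of a smooth function $g$ supported in the ball of radius $2/Q$. Once $2/Q<a$, the periodic function $\sum_zb_zg(x-z)$ vanishes on $\Omega$. Integrating its Fourier series against $m$ and against $\rho$ gives the sum rules

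$$
\sum_GW_kF\,\hat m=\sum_GW_kF\,\hat\rho=0. \tag{3.5}
$$

Since $K/Q=K^\varepsilon$, the tail $\sum_{|G|>K}W_k$ is smaller than any inverse power of $K$.

*Smoothness of the competitor.* Take $k=\theta+1$, so that $2k+3=p$. By (3.5), the cross terms cancel when we expand the intensities:

$$
b^2\sum_GW_k\,(\hat m^2-\hat\rho^2)=\sum_GW_k\big[(F+b\hat m)^2-A^2\big].
$$

All amplitudes are uniformly bounded and $W_k(0)=0$. The right side is therefore at most $CtK^{p}+C\le C$.

Since $\rho$ is smooth, $\sum_GW_k\hat\rho^2\le\sum_G|G|^{2k}\hat\rho^2<\infty$. Hence $\sum_GW_k\hat m^2\le C$. Every term of this sum is nonnegative, so

$$
|\hat m(G)|\le C|G|^{-\theta-1}\qquad(0<|G|\le Q). \tag{3.6}
$$

The same bound holds for $\hat\rho$.

*High orders.* Compare (3.6) with (A3). There is a $K_0$, independent of $m$ and $K$, such that $|b\hat m|<|F|$ and $|b\hat\rho|<|F|$ for all non-extinct $G$ with $K_0<|G|\le Q$. Both total amplitudes then have the sign of $F$. Writing $f=m-\rho$, we obtain

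$$
|\hat f(G)|\le t/|b|\qquad(K_0<|G|\le Q). \tag{3.7}
$$

This also holds for extinct $G$, where $\hat f(G)=0$.

*Low orders.* Choose a small open ball inside a framework core. The finitely many exponentials with $|G|\le K_0$ are linearly independent on this ball. Consequently, a smooth periodic function supported in the ball and its lattice translates can have arbitrary prescribed Fourier coefficients in that range. For each $|G|\le K_0$, choose such a function of the form

$$
\xi_G(x)=e^{-iG\cdot x}+\sum_{|G'|>K_0}\xi_{GG'}\,e^{-iG'\cdot x}.
$$

The coefficients $\xi_{GG'}$ decay faster than any power of $|G'|$. Since $f$ vanishes in the cores, $\int\xi_G\,df=0$, that is,

$$
\hat f(G)=-\sum_{|G'|>K_0}\xi_{GG'}\hat f(G').
$$

Using (3.7) for $|G'|\le Q$ and $|\hat f|\le2n_0$ beyond gives (3.4). ∎

Set $t=0$ and let $K\to\infty$. The lemma then says that $\rho$ is the only symmetric distribution in the pores with the observed Bragg intensities. The conclusion includes $G=0$, although the hypothesis does not. The loading is therefore determined by the pattern, and the Theorem remains true without the first term of (2.4). This agrees with the observation in Ref. [4] that nearly the correct loading is reached without a restraint on $N$.

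We turn to the energy. The true potentials are unbounded, so we compare with softened ones:

$$
e^{-V_\delta}=w_1+\delta,\qquad e^{-u_\delta}=\frac{w_2+\delta}{1+\delta}.
$$

Let $H_\delta$ be the corresponding energy. These potentials appear only in the proof.

Both are $O(\ln K)$, and their derivatives of order $s\ge1$ are $O(\delta^{-s})$. The function $u_\delta$ is constant on $[0,d]$ and zero for $r\ge R$. Since $V_\delta\le V$ and $u_\delta\le u+\delta$, admissible configurations satisfy

$$
H_\delta\le H+C\delta N_c. \tag{3.8}
$$

**Lemma 3.** *For sufficiently large $K$ there is a number $e_\delta$ such that every admissible configuration satisfies*

$$
|H_\delta/N_c-e_\delta|\le C/K+CK^{2p}(\ln K)\,\Delta_0^2. \tag{3.9}
$$

*Proof.* Define the smooth $\Gamma$-invariant function

$$
U(x)=V_\delta(x)-\tfrac12u_\delta(0)-b^{-1}\sum_zb_z\,u_\delta(|x-z|).
$$

From (2.3) we have the exact identity

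$$
\frac{H_\delta}{N_c}=\frac{D_\omega[u_\delta]}{2b^2}+\int U\,dm_\omega. \tag{3.10}
$$

The unwanted adsorbate–framework term of the pattern has been absorbed into a one-body field. Let $e_\delta$ be the right side of (3.10) with $D$ and $\rho$ in place of $D_\omega$ and $m_\omega$.

Suppose first that $\Delta_0\le K^{-p}$. The Fourier coefficients of $U$ obey $|U_G|\le CK$ and $|U_G|\le C_s(\delta|G|)^{-s}$. Since $\delta Q=K^\varepsilon$, choosing $s$ large gives $\sum_{|G|>Q}|U_G|\le C/K$. By Lemma 2, the terms with $|G|\le Q$ contribute at most $CK^4(K^{-p}+K^{-5})$ to $\int U\,d(m_\omega-\rho)$. This integral is therefore $O(1/K)$.

The odd $2R$-periodic extension of $ru_\delta(r)$ is smooth. Its sine series gives

$$
u_\delta=\sum_j\beta_js_j,\qquad|\beta_j|\le C_s\,q_j(\delta q_j)^{-s}\quad(s\ge1).
$$

Hence $\sum_{q_j>K}|\beta_j|\le C/K$ and $\sum_{q_j\le K}|\beta_j|\le CK^2$. The numbers $D_\omega[s_j]$ and $D_j$ are uniformly bounded because of the cores. For $q_j\le K$ they differ by at most $K^{-p}$. Thus $D_\omega[u_\delta]-D[u_\delta]=O(1/K)$ as well.

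If instead $\Delta_0>K^{-p}$, then (3.9) follows from the bound $C\ln K$, which holds for both $|H_\delta|/N_c$ and $|e_\delta|$. ∎

*Proof of the Theorem.* There are four steps.

*Step 1: softening has a small effect.* Work either in the box or in a block with admissible boundary conditions, and call its volume $\mathcal V$. Interpolate the Boltzmann factors linearly from their true values at $t=0$ to their softened values at $t=1$. Let $Z_t[\phi]$ be the unnormalized integral of $\phi$ over admissible configurations.

Differentiating in $t$ replaces one factor by a quantity of size $O(\delta)$. For a pair factor, this quantity vanishes beyond distance $R$. Remove the one or two interior atoms concerned, and integrate over their positions. Removal preserves admissibility. Each removed atom has a bounded number of neighbors, so its remaining Boltzmann factors are bounded above. Therefore

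$$
|\partial_tZ_t[\phi]|\le C\|\phi\|\,\delta\,\mathcal V\,Z_t[1].
$$

Let $Z$ and $Z_\delta$ be the true and softened partition functions of the box, and let $\gamma_\ell^\delta$ be the softened block distribution. Integrating in $t$ gives

$$
|\ln(Z_\delta/Z)|\le C\delta N_c,\qquad
|\gamma^\delta_\ell(\phi|\omega)-\gamma_\ell(\phi|\omega)|\le C\|\phi\|\delta\ell^3. \tag{3.11}
$$

*Step 2: relative entropy.* The misfit contains $O(K^3)$ terms, so

$$
\Delta_0^2\le2\Delta^2+CK^3\eta^2,\qquad \Delta^2\le2\Delta_0^2+CK^3\eta^2 .
$$

For large $K$, the coefficient of $\Delta_0^2$ in (3.9) is at most $1/(4\sigma^2)$. Hence

$$
|H_\delta-N_ce_\delta|\le\tfrac12\chi^2+CN_c\kappa,\qquad\mu_M(\chi^2)\le CN_c\kappa. \tag{3.12}
$$

Let $\mu^\delta$ be the softened ensemble on admissible configurations of the box. The relative entropy of $\nu$ with respect to it is

$$
\mathrm{KL}(\nu|\mu^\delta)=\nu\big(H_\delta-\tfrac12\chi^2\big)+\ln Z_\delta-\ln Z_\nu .
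$$

By (3.8) and Jensen's inequality,

$$
Z_\nu\ge Z\,\mu_M\big(e^{H-\chi^2/2}\big)\ge Z\exp\Big[\mu_M\big(H_\delta-\tfrac12\chi^2\big)-C\delta N_c\Big].
$$

Put $Y=H_\delta-N_ce_\delta-\chi^2/2$. By (3.12), $Y\le CN_c\kappa$ and $-Y\le\chi^2+CN_c\kappa$. Together with (3.11), this gives

$$
\mathrm{KL}(\nu|\mu^\delta)\le\nu(Y)-\mu_M(Y)+C\delta N_c\le CN_c\kappa. \tag{3.13}
$$

*Step 3: local observables.* Place $J\ge cN_c/\ell^3$ lattice translates of $\Lambda_\ell$ in the box, at mutual distances greater than $R$. Given the configuration outside all of them, the blocks are independent under $\mu^\delta$, with laws $\gamma^\delta_{\ell,i}$. Let $\nu_i(\cdot|\omega)$ be the law of block $i$ under $\nu$, with the same conditioning.

The chain rule, and the superadditivity of relative entropy with respect to a product measure, give

$$
\sum_{i=1}^J\nu\Big[\mathrm{KL}\big(\nu_i(\cdot|\omega)\,\big|\,\gamma^\delta_{\ell,i}(\cdot|\omega)\big)\Big]\le\mathrm{KL}(\nu|\mu^\delta).
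$$

Let $\phi_i$ be the translate of $\phi$ to block $i$. Pinsker's inequality and the Cauchy–Schwarz inequality yield

$$
\Big|\frac1J\sum_i\nu\big[\phi_i-\gamma^\delta_{\ell,i}(\phi_i|\omega)\big]\Big|
\le\|\phi\|\sqrt{\frac{2\,\mathrm{KL}(\nu|\mu^\delta)}J}\le C\|\phi\|\sqrt{\ell^3\kappa}.
$$

The measure $\nu$ is invariant under $L$, so $\nu(\phi_i)=\nu(\phi)$. By (2.6) and (3.11), each $\gamma^\delta_{\ell,i}(\phi_i|\omega)$ is within $\alpha_\phi(\ell)+C\|\phi\|\delta\ell^3$ of $\mu(\phi)$.

If $\ell^3\kappa\le1$, then $\delta\ell^3\le\sqrt{\ell^3\kappa}$ and (3.1) follows. Otherwise (3.1) is trivial.

*Step 4: finite-size fluctuations.* Each of $n_\omega$, $\hat m_\omega(G)$ and $D_\omega[s_j]$ is an average over cells of translates $\zeta_x$ of a local observable $\zeta$. The norms and supports of these observables are bounded uniformly in $G$ and $j$.

Suppose the blocks $\Lambda_\ell$ around cells $x$ and $y$ are more than $R$ apart. Conditioning on their exterior gives

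$$
\big|\mu_M\big[(\zeta_x-\mu(\zeta))(\zeta_y-\mu(\zeta))\big]\big|\le\alpha_\zeta(\ell)^2 .
$$

For each $x$, only $O(\ell^3)$ cells $y$ fail this condition. The mean square error of the cell average is thus at most $\alpha_\zeta(\ell)^2+C\ell^3/N_c$. We also have $\big||A_\omega|-|A|\big|\le|b|\,|\hat m_\omega-\hat\rho|$.

At fixed $K$ there are finitely many observables, so $\tau\to0$ as $M\to\infty$. Taking $M$, then $K$, then $\ell$ to infinity in (3.1) proves (3.2).

Under exponential decay, choosing $\ell$ proportional to $\ln M$ in this step gives $\tau^2\le CK^3(\ln M)^3/N_c$. The stated choices of $\sigma,\eta,N_c$ then give $\kappa\le CK^{-1+2\varepsilon}$. Choosing $\ell$ proportional to $\ln K$ in (3.1) proves (3.3). ∎

*Proof of the Corollary.* The measure $\nu$ is built from the data alone, so it is the same for both models. By (3.2), their Gibbs states agree on all local observables and hence coincide.

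Now condition on a layer of width $R$ around a large block being empty, an event of positive probability. The block is then in the grand canonical state with free boundaries. Relative to the probability of an empty block, the probability densities for exactly one atom and for exactly two atoms are

$$
w_1(x)\qquad\text{and}\qquad w_1(x)\,w_1(y)\,w_2(|x-y|).
$$

These continuous functions are therefore the same in both models. ∎

The calculation in Ref. [4] used intensities without the symmetrization in (2.2). The corresponding amplitude $\tilde A_\omega(G)$ is the root mean square of

$$
\Big|F(G')+\frac b{N_c}\sum_ie^{-iG'\cdot x_i}\Big|
$$

over the reflections $G'$ related to $G$ by symmetry. These amplitudes also suffice, provided adsorption reverses no sign.

**Proposition.** *Assume (A1)–(A3), and suppose that $F(G)A(G)>0$ for every non-extinct $G\ne0$. Then the Theorem holds with $\tilde A_\omega(G)$ in place of $|A_\omega(G)|$ in (2.4), the loading term being retained.*

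*Proof.* Put $t=\Delta_0$ and $f=m_\omega-\rho$. The amplitude $A_\omega$ is an average of the unsymmetrized amplitudes multiplied by phases. Hence $|A_\omega|\le\tilde A_\omega\le|A|+t$ for $0<|G|\le K$. Since $A$ has the sign of $F$, this implies $bF\hat f\le Ct$. The same bound holds at $G=0$, because $|\hat f(0)|\le t$.

By (3.5) with $k=0$, the terms $W_0\,bF\hat f$ sum to zero. Their absolute sum is therefore twice the sum of their positive parts:

$$
\sum_GW_0\,|bF\hat f|\le C_s(K^3t+K^{-s}).
$$

No non-extinct $F(G)$ with $G\ne0$ vanishes, so (A3) gives

$$
|\hat f(G)|\le C_sK^\theta(K^3t+K^{-s})\qquad(|G|\le Q).
$$

This can replace Lemma 2 in the proof of Lemma 3, because $K^{\theta+7-p}\le1/K$. Step 4 applies to the real and imaginary parts of the unsymmetrized sums. The rest of the proof is unchanged. ∎

If no non-extinct framework amplitude vanishes, the sign condition holds for all sufficiently small $|b|$. Indeed, (A3) and the smoothness of $\rho$ make $|F|/|\hat\rho|$ bounded below on the non-extinct reflections. The symmetrized scheme needs no such restriction on the contrast.

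## IV. Conclusions

For a generic rigid centrosymmetric framework of orthorhombic or lower symmetry, one powder pattern determines the adsorbed fluid completely under (A1) and (A2). It fixes the loading, the density profile, all higher correlations, the confining field and the pair potential. Reference [4] found numerical agreement up to three-body correlations in particular examples. For the scheme of Section II, agreement at every order is a theorem, with the error bound (3.1). Unlike Henderson-type results, it needs neither the partial distribution functions nor the field as input.

The result has several limits.

- It assumes a frozen framework and resolved Bragg peaks. Thermal motion of the framework would violate (A3).
- Powder data alone are not shown to suffice when inequivalent reflections overlap exactly, as in cubic Faujasite. Frameworks without an inversion center are not covered.
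- Lemma 1 is an almost-everywhere statement and does not certify a particular table of coordinates.
- The powers of $K$ required of the box size and the data precision are large. They establish convergence and are not practical prescriptions.
- The bounds concern the stationary ensemble. We have not estimated the time needed to reach it, and we report no simulations.

A natural next step is to treat exact peak overlap, using the fact that a realistic confining field is a sum of pair terms.
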